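\documentclass[11pt]{amsart}

\usepackage[vmargin=3cm,hmargin=3cm]{geometry}

\title[The second Feng-Rao number of telescopic semigroups]{The second Feng-Rao number of telescopic semigroups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Ap}{\operatorname{Ap}}
\newcommand{\sAp}{\operatorname{\#Ap}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\m}{\operatorname{m}}

\begin{document}

\begin{abstract}
Farr\'an, Garc\'{\i}a-S\'anchez, Heredia and Leamer proved that the multiplicity and the second Feng-Rao number of a telescopic numerical semigroup are equal. We give a short proof of their theorem, including its quantitative form and the underlying bound for Ap\'ery sets of arbitrary gluings. The main estimate is reduced to the fact that the displacements of a permutation add up to zero.
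\end{abstract}

\maketitle

\section*{Introduction}

Several parameters of a one-point algebraic geometry code (AG code) can be estimated from the Weierstrass semigroup at the chosen point. The minimum distance is bounded below by the Feng-Rao distance of this semigroup \cite{f-r,K-P}, and the generalized Hamming weights by its generalized Feng-Rao distances \cite{H-P}. This note concerns the second of these distances.

Let us recall the definitions. Let $\Gamma$ be a numerical semigroup, that is, a submonoid of $\mathbb N=\{0,1,2,\ldots\}$ with finite complement. Its \emph{genus} is $g=\#(\mathbb N\setminus\Gamma)$, its \emph{conductor} is the least $c$ with $c+\mathbb N\subseteq\Gamma$, and its \emph{multiplicity} $\m(\Gamma)$ is its least positive element. Put $\D(b)=\{s\in\Gamma\mid b-s\in\Gamma\}$. The \emph{second Feng-Rao distance} is
\[
\delta^2_{FR}(a)=\min\{\#(\D(b)\cup\D(b'))\mid b,b'\in\Gamma,\ a\le b<b'\}.
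\]
For large $a$ it equals $a+1-2g+\E(\Gamma,2)$, where the constant $\E(\Gamma,2)$ is the \emph{second Feng-Rao number} of $\Gamma$ \cite{F-M}. In terms of the \emph{Ap\'ery sets} $\Ap(\Gamma,z)=\Gamma\setminus(z+\Gamma)$, which are defined and finite for every integer $z$, one has
\begin{equation}\label{eq:E}
\E(\Gamma,2)=\min\{\sAp(\Gamma,z)\mid z\ge 1\}.
\end{equation}
This formula comes from \cite{F-M,D}; its proof is recalled in Remark \ref{rem:E}.

Farr\'an and Munuera \cite{F-M} found that $\E(\Gamma,2)=\m(\Gamma)$ when $\Gamma$ has two generators, and the higher Feng-Rao numbers of these semigroups were determined in \cite{D}. The second number is also known for semigroups generated by intervals \cite{intervals}, inductive semigroups \cite{inductive} and Arf semigroups \cite{arf}. For a telescopic semigroup with minimal generators $n_1<\cdots<n_m$, Farr\'an, Garc\'{\i}a-S\'anchez, Heredia and Leamer \cite[Corollary 16]{FGHL} proved that
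\[
\sAp(\Gamma,z)\ge n_1\left\lceil\frac{z}{n_m}\right\rceil\ \text{ for all } z\in\mathbb N,
\qquad\text{and hence}\qquad \E(\Gamma,2)=n_1.
\]
Their proof, the only one we know of, shows that a bound of this shape is inherited by suitable gluings \cite[Theorem 15]{FGHL}. They put $z$ in a normal form and describe $\Ap(\Gamma,z)$ by means of a cocycle. They then distinguish two cases, according to the sign of a coordinate of $z$, and settle them by chains of nine and twelve equalities and inequalities. (All references to \cite{FGHL} are to its arXiv version.)

Here we obtain both results with a single two-line computation in place of those chains. We keep from \cite{FGHL} the inductive statement and the idea of counting one residue class at a time. What is new is that we first weaken the inductive hypothesis, so that all the numbers to be rounded have the same fractional part. We then apply it to every class, even where it gives a negative lower bound. The resulting bounds differ from the desired average by a fixed multiple of the displacements of a permutation, and these cancel.

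Section 1 contains the bound for gluings, and Section 2 deduces the theorem on telescopic semigroups (Corollary \ref{cor:tel}). These two sections are self-contained. Section 3 follows the argument through two examples, and Section 4 states the consequence for AG codes.

\section{Ap\'ery sets of a gluing}

Let $\Gamma_1$ and $\Gamma_2$ be numerical semigroups, and let $a_1\in\Gamma_2$ and $a_2\in\Gamma_1$ be coprime positive integers that are not minimal generators of $\Gamma_2$ and $\Gamma_1$, respectively. The numerical semigroup $\Gamma=a_1\Gamma_1+a_2\Gamma_2$ is called a \emph{gluing} (see \cite{ns}). We write $W=\Ap(\Gamma_2,a_1)$. As $a_1\in\Gamma_2$, this set consists of the least element of $\Gamma_2$ in each class modulo $a_1$. Thus $\#W=a_1$ and $\Gamma_2=W+a_1\mathbb N$.

The following count is that of \cite[Lemma 6]{FGHL}, expressed with a permutation instead of a cocycle.

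\begin{lem}\label{lem:split}
Let $\Gamma=a_1\Gamma_1+a_2\Gamma_2$ be a gluing and let $z\in\mathbb Z$. There are a permutation $\sigma$ of $W$ and integers $x_w$, $w\in W$, such that
\[
a_1x_w=z+a_2(\sigma(w)-w)\qquad\text{and}\qquad \sAp(\Gamma,z)=\sum_{w\in W}\sAp(\Gamma_1,x_w).
\]
\end{lem}

\begin{proof}
Since $\gcd(a_1,a_2)=1$, both $a_2W$ and $z+a_2W$ are complete systems of residues modulo $a_1$. Matching them gives a permutation $\sigma$ and integers $x_w$ with $z+a_2\sigma(w)=a_2w+a_1x_w$.

From $\Gamma_2=W+a_1\mathbb N$ and $a_2\in\Gamma_1$ we get $\Gamma=a_2W+a_1\Gamma_1$. Hence the class of $a_2w$ modulo $a_1$ meets $\Gamma$ in $a_2w+a_1\Gamma_1$, and it meets $z+\Gamma$ in $z+a_2\sigma(w)+a_1\Gamma_1=a_2w+a_1(x_w+\Gamma_1)$. So this class contains exactly $\sAp(\Gamma_1,x_w)$ elements of $\Gamma\setminus(z+\Gamma)$.
\end{proof}

\begin{thm}\label{thm:gluing}
Let $\Gamma=a_1\Gamma_1+a_2\Gamma_2$ be a gluing, and let $\mu$ and $y$ be positive real numbers with $a_1y\le a_2$. If $\sAp(\Gamma_1,x)\ge\mu\lceil x/y\rceil$ for all $x\in\mathbb N$, then $\sAp(\Gamma,z)\ge a_1\mu\lceil z/a_2\rceil$ for all $z\in\mathbb Z$.
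\end{thm}

\begin{proof}
Every integer $x$ satisfies
\begin{equation}\label{eq:weak}
\sAp(\Gamma_1,x)\ge\mu\left\lceil\frac{a_1x}{a_2}\right\rceil,
\end{equation}
since $x/y\ge a_1x/a_2$ for $x\ge0$, while for $x<0$ the right hand side is at most zero. With $\sigma$ and $x_w$ as in Lemma \ref{lem:split}, we obtain
\begin{align*}
\sAp(\Gamma,z)&\ge\mu\sum_{w\in W}\left\lceil\frac{a_1x_w}{a_2}\right\rceil
=\mu\sum_{w\in W}\left\lceil\frac{z}{a_2}+\sigma(w)-w\right\rceil\\
&=a_1\mu\left\lceil\frac{z}{a_2}\right\rceil+\mu\sum_{w\in W}(\sigma(w)-w).
\end{align*}
The last sum is zero because $\sigma$ permutes $W$.
\end{proof}

To recover \cite[Theorem 15]{FGHL}, take $\mu=\m(\Gamma_1)$. Then $a_1\mu$ is a positive element of $\Gamma$, so $\sAp(\Gamma,z)\ge\m(\Gamma)\lceil z/a_2\rceil$ for $z>0$, and for $z\le0$ this inequality is trivial.

\section{The second Feng-Rao number for telescopic semigroups}

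As in \cite{FGHL}, \emph{telescopic} semigroups are defined recursively. The semigroup $\mathbb N$ is telescopic, and a gluing $\Gamma=a_1\Gamma_1+a_2\mathbb N$ is telescopic if $\Gamma_1$ is telescopic and $a_2>a_1n$ for all minimal generators $n$ of $\Gamma_1$. These numbers $a_1n$, together with $a_2$, are then the minimal generators of $\Gamma$. Indeed, $a_2$ is not a multiple of $a_1$, and it is too large to occur in an expression for any of the others.

\begin{cor}\label{cor:tel}
If $\Gamma$ is a telescopic numerical semigroup with minimal generators $n_1<\cdots<n_m$, then $\sAp(\Gamma,z)\ge n_1\lceil z/n_m\rceil$ for all $z\in\mathbb N$, and $\E(\Gamma,2)=n_1$.
\end{cor}

\begin{proof}
For $\Gamma=\mathbb N$ we have $\sAp(\Gamma,z)=z$, and the inequality holds. Otherwise $\Gamma=a_1\Gamma_1+n_m\mathbb N$, where $\Gamma_1$ is telescopic with minimal generators $n_1/a_1<\cdots<n_{m-1}/a_1$. By induction on $m$, Theorem \ref{thm:gluing} applies with $\mu=n_1/a_1$ and $y=n_{m-1}/a_1$, and it gives the inequality for $\Gamma$.

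In particular $\sAp(\Gamma,z)\ge n_1$ for all $z\ge1$. Equality holds at $z=n_1$, since $\Ap(\Gamma,n_1)$ has one element in each class modulo $n_1$. By \eqref{eq:E}, $\E(\Gamma,2)=n_1$.
\end{proof}

\begin{remark}\label{rem:E}
For completeness we include the standard argument for \eqref{eq:E}, valid for any numerical semigroup (see \cite{F-M,D}). Let $b\ge2c$ and $z\ge1$. The set $\D(b)$ is obtained from $\{0,\ldots,b\}$ by removing the $2g$ distinct numbers $h$ and $b-h$ with $h\in\mathbb N\setminus\Gamma$. The set $\D(b+z)\setminus\D(b)$ consists of those numbers $b+z-t$, with $t\in\Ap(\Gamma,z)$, that belong to $\Gamma$. All of them do, since $t-z<c$ implies $b+z-t>c$. Therefore
\[
\#(\D(b)\cup\D(b+z))=b+1-2g+\sAp(\Gamma,z).
\]
For $a\ge2c$, minimizing over $b\ge a$ and $z\ge1$ gives \eqref{eq:E}.
\end{remark}

\section{Two examples}

In both examples $\Gamma_1=\langle2,3\rangle$, for which Corollary \ref{cor:tel} provides $\mu=2$ and $y=3$.

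\begin{ex}
Take the telescopic semigroup $\Gamma=\langle6,9,10\rangle=3\Gamma_1+10\mathbb N$ and $z=2$. Then $W=\{0,1,2\}$, the permutation $\sigma$ is the cycle $0\mapsto1\mapsto2\mapsto0$, and $(x_0,x_1,x_2)=(4,4,-6)$. The three classes modulo $3$ contribute $4$, $4$ and $0$ elements to
\[
\Ap(\Gamma,2)=\{0,6,9,15\}\cup\{10,16,19,25\}.
\]
The corresponding lower bounds in \eqref{eq:weak} are $4$, $4$ and $-2$. With the negative one included, they add up to exactly $\m(\Gamma)=6$.
\end{ex}

\begin{ex}
The semigroup $\Gamma=\langle4,5,6\rangle=2\Gamma_1+5\mathbb N$ of \cite[Example 21]{FGHL} shows that the hypothesis $a_1y\le a_2$ cannot be dropped. For $z=1$ we have $(x_0,x_1)=(3,-2)$, so $\sAp(\Gamma,1)=3+0<4=\m(\Gamma)$. The step that fails is \eqref{eq:weak} at $x=3$, whose right hand side is $2\lceil6/5\rceil=4$.
\end{ex}

\section{Application to AG codes}

We close with the bound for codes drawn in \cite[Section 4]{FGHL}. Let $Q$ be a rational point of a smooth, absolutely irreducible projective curve over a finite field, with Weierstrass semigroup $\Gamma$. Let $C_a$ be the dual of the code obtained by evaluating the Riemann-Roch space $\mathrm L(aQ)$ at a set of rational points other than $Q$. Assume that $a\ge c$ and $\dim C_a\ge2$. The second Hamming weight $\mathrm d_2(C_a)$, which is the least size of the support of a two-dimensional subcode, satisfies
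\[
\mathrm d_2(C_a)\ge\delta_{FR}^2(a+1)\ge a+2-2g+\E(\Gamma,2)
\]
by \cite{H-P} and \cite{F-M}, respectively. When $\Gamma$ is telescopic, Corollary \ref{cor:tel} turns this into
\[
\mathrm d_2(C_a)\ge a+2-2g+\m(\Gamma).
\]

\begin{thebibliography}{10}

\bibitem{intervals} M. Delgado, J. I. Farr\'an, P. A. Garc\'{\i}a-S\'anchez and D. Llena, \emph{On the generalized Feng-Rao numbers of numerical semigroups generated by intervals}, Math. Comp. \textbf{82} (2013), 1813--1836.

\bibitem{D} M. Delgado, J. I. Farr\'an, P. A. Garc\'{\i}a-S\'anchez and D. Llena, \emph{On the weight hierarchy of codes coming from semigroups with two generators}, IEEE Trans. Inform. Theory \textbf{60} (2014), 282--295.

\bibitem{inductive} J. I. Farr\'an and P. A. Garc\'{\i}a-S\'anchez, \emph{The second Feng-Rao number for codes coming from inductive semigroups}, IEEE Trans. Inform. Theory \textbf{61} (2015), 4938--4945.

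\bibitem{arf} J. I. Farr\'an, P. A. Garc\'{\i}a-S\'anchez and B. A. Heredia, \emph{On the second Feng-Rao distance of Algebraic Geometry codes related to Arf semigroups}, Des. Codes Cryptogr. \textbf{86} (2018), 2893--2916.

\bibitem{FGHL} J. I. Farr\'an, P. A. Garc\'{\i}a-S\'anchez, B. A. Heredia and M. J. Leamer, \emph{The second Feng-Rao number for codes coming from telescopic semigroups}, Des. Codes Cryptogr. \textbf{86} (2018), no. 8, doi:10.1007/s10623-017-0426-5; arXiv:1603.09301.

\bibitem{F-M} J. I. Farr\'an and C. Munuera, \emph{Goppa-like bounds for the generalized Feng-Rao distances}, Discrete Appl. Math. \textbf{128} (2003), 145--156.

\bibitem{f-r} G. L. Feng and T. R. N. Rao, \emph{Decoding algebraic-geometric codes up to the designed minimum distance}, IEEE Trans. Inform. Theory \textbf{39} (1993), 37--45.

\bibitem{H-P} P. Heijnen and R. Pellikaan, \emph{Generalized Hamming weights of $q$-ary Reed-Muller codes}, IEEE Trans. Inform. Theory \textbf{44} (1998), 181--196.

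\bibitem{K-P} C. Kirfel and R. Pellikaan, \emph{The minimum distance of codes in an array coming from telescopic semigroups}, IEEE Trans. Inform. Theory \textbf{41} (1995), 1720--1732.

\bibitem{ns} J. C. Rosales and P. A. Garc\'{\i}a-S\'anchez, \emph{Numerical semigroups}, Developments in Mathematics \textbf{20}, Springer, New York, 2009.

\end{thebibliography}

\end{document}
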